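\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tail}{{[n]\setminus S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Err}{Err}

\title{Sample-Optimal Sparse FFT with One Hashing per Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapralov (FOCS 2017) proved that $\ell_2/\ell_2$ sparse recovery is possible from $O(\eps^{-1}k\log n)$ Fourier samples, and that $k$ prescribed coefficients can be estimated from $O(\eps^{-1}k)$ samples, both in time $\eps^{-1}k\log^{O(1)}n$. His proof controls leakage between hash buckets by repeating each level of hashing many times and constructing a partition that is `isolating on average'.

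We give a short, self-contained proof of both theorems, with slightly better running times. One hashing per level suffices, and no notion of isolation is needed. The main step is a lemma on assembling a contracting matrix from the rows of independent random nonnegative matrices. It uses only the expectations of the entries, and it is proved by a geometric series and Markov's inequality.
\end{abstract}

\section{Introduction}

Many signals are described well by a few Fourier coefficients. A Sparse FFT algorithm finds these coefficients while reading a small part of the signal, in time close to the number of entries read. We use the customary equivalent formulation: the algorithm samples the Fourier transform $\hat x$ of a vector $x\in\C^n$, where $n$ is a power of two, and must approximate $x$. Let $\Err_k(x)$ be the $\ell_2$ distance from $x$ to the nearest $k$-sparse vector.

Kapralov~\cite{Kap17} was the first to combine optimal sample complexity with sublinear running time. We obtain the guarantees of his two main theorems by simpler algorithms with a much shorter analysis.

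\paragraph{Results: estimation.} Here the positions of interest are given and only the values are sought.

\begin{theorem}\label{thm:est}
Let $\eps\in(1/n,1)$, $x\in\C^n$ and $S\subseteq[n]$ with $|S|=k\ge1$. Suppose that $\|x\|_\infty\le R^*\|x_\tail\|_2/\sqrt k$ with $R^*=n^{O(1)}$. With probability at least $9/10$, Algorithm~\ref{alg:est} returns $\chi^*$ supported on $S$ with
\[
\|(x-\chi^*)_S\|_2^2\le\eps\|x_\tail\|_2^2 .
\]
It takes $O(\eps^{-1}k)$ samples and $O(k\log^3n+\eps^{-1}k\log^2n)$ time.
\end{theorem}

\paragraph{Results: recovery.} Here the positions must be found as well.

\begin{theorem}\label{thm:rec}
Let $\eps\in(1/n,1)$, $x\in\C^n$ and $k\ge1$. Suppose we are given $\mu$ and $R^*=n^{O(1)}$ with $\Err_k^2(x)\le k\mu^2=O(\Err_k^2(x))$ and $\|x\|_\infty\le R^*\mu$. With probability at least $9/10$, Algorithm~\ref{alg:rec}, run with $\eps$ divided by a constant, returns $\chi^*$ with
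\[
\|x-\chi^*\|_2^2\le(1+\eps)\Err_k^2(x).
\]
It takes $O(\eps^{-1}k\log n)$ samples and $O(k\log^4n+\eps^{-1}k\log^3n)$ time.
\end{theorem}

The hypotheses, error bounds and sample bounds are those of Theorems~1.1 and~1.2 in~\cite{Kap17}. The running times there are $O_\delta(\eps^{-1}k\log^{3+\delta}n)$ and $O_\delta(\eps^{-1}k\log^{4+\delta}n)$, and the success probability is $4/5$. As in that paper, the sample positions depend on neither $x$ nor $S$.

\paragraph{Related work.} Non-adaptive recovery needs $\Omega(k\log(n/k))$ measurements~\cite{DIPW10}. Before~\cite{Kap17}, the bound $O(k\log n)$ was known with running time near-linear in $n$~\cite{IK14}, while sublinear time algorithms lost factors of $\log n$~\cite{HIKP12} or $(\log\log n)^{O(1)}$~\cite{IKP14,Kap16}. The later algorithms of~\cite{NSW19,CL26} work in every dimension, but take $O(k\log k\log n)$ samples and more time. Estimation from $O(k/\eps)$ samples also appears in~\cite[Theorem~11.1]{GSSWZ22}, with running time a higher power of $k$. We know of no proof of the full guarantees above other than the original one.

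\paragraph{The difficulty: leakage.} With general linear measurements one hashes into $O(k/2^t)$ buckets at level $t$, and a coordinate that is alone in its bucket is recovered once and for all~\cite{GLPS10}. Fourier hashing into $B$ buckets with $O(B)$ samples is less clean, because each coordinate leaks into other buckets. One pass reduces the error only by a constant factor, so the same hashings must be reused $\Theta(\log n)$ times. Errors then circulate between the levels, and the later levels have far fewer than $k$ buckets.

For this reason~\cite{Kap17} abandons the scheme with one hashing per level and uses $\Theta(2^t)$ hashings at level $t$. It builds a partition of the large coordinates by excluding three kinds of defective elements, and converts the resulting separation properties into an $\ell_1$ bound using the decay of the filter. The residuals are then controlled by doubly indexed majorizing sequences.

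\paragraph{Our techniques: choosing rows instead of isolating elements.} Suppose that coordinate $i$ is always read from the hashing of level $t(i)$. One pass then acts on the vector of error bounds as $y\mapsto My+b$. Row $i$ of $M$ describes the leakage into $i$ at level $t(i)$, and $b$ is the tail noise. All we need is a choice of rows for which $w=\sum_\ell M^\ell b$ has small $\ell_1$ norm.

We choose the rows greedily. The \emph{mass} of a coordinate is the total error that a unit of error on it generates through the rows chosen so far. A coordinate accepts the new hashing if the mass it would send through that hashing is at most half of its own. Markov's inequality shows that the total mass of the unassigned coordinates, suitably normalized, is squared at every level. This is Lemma~\ref{lm:main}. It replaces the isolating partitions, their head and tail error bounds, and the majorizing sequences of~\cite{Kap17}.

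\paragraph{What is borrowed.} The new ingredient is Lemma~\ref{lm:main}. The other ingredients are known, and we reprove them in the form we need. Hashing by a random dilation and a filter comes from~\cite{GMS05,HIKP12}. Reusing samples under a halving threshold, with no update outside a fixed set, comes from~\cite{IK14}. The treatment of the head in $\ell_1$ and the tail in $\ell_2$, the location procedure and the final cleanup follow~\cite{Kap16}. From~\cite{Kap17} we keep the outline of both algorithms, the $O(\log\log k)$ levels, and the idea of dominating all residuals by vectors that are independent of the estimation samples. Choosing rows separately to minimize a spectral radius is a known optimization problem (see, e.g.,~\cite{CP19}), but we use no result about it. The only tools we quote are the FFT and the inequalities of Markov and Hoeffding.

\paragraph{Organization.} Section~\ref{sec:prelim} sets up hashing and Section~\ref{sec:levels} proves the main lemma. Sections~\ref{sec:est} and~\ref{sec:rec} prove the two theorems. The appendices prove the standard facts on medians, location and fast evaluation.

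\section{Preliminaries and basic notation}\label{sec:prelim}

We identify $[n]$ with $\mathbb Z_n$ and assume $n\ge4$ and $k\le n$. Write $e(\theta)=\exp(2\pi\mathbf i\theta)$ and $\omega=e(1/n)$, and let $|\theta|_\circ$ be the distance from $\theta$ to the nearest integer. For $z\in\C^n$ put
\[
P_z(a)=\sum_{j\in[n]}z_j\omega^{aj}=\sqrt n\,\hat z_{-a},
\]
so that a value of $P_x$ costs one sample. Absolute values of vectors, and inequalities between vectors or matrices, are entrywise. The vector $z_U$ agrees with $z$ on $U$ and vanishes elsewhere. Running time counts arithmetic operations.

In Theorem~\ref{thm:est} let $\mu=\|x_\tail\|_2/\sqrt k$. In Theorem~\ref{thm:rec} let $S$ consist of the $\min(2k,n)$ largest coordinates of $x$. If $\mu=0$ then $x=0$, and both algorithms output $0$. Otherwise, as they commute with scaling, we take $\mu=1$ in the analysis. In both settings
\begin{equation}\label{eq:setting}
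|S|\le2k,\qquad\|x_\tail\|_2^2\le k,\qquad\|x\|_\infty\le R^*.
\end{equation}
We round $R^*$ up to a power of two that is at least $8$.

The algorithms maintain an approximation $\chi$, and $z=x-\chi$ always denotes the residual. Call $\chi$ \emph{admissible} if $\supp\chi\subseteq S$ and $\|\chi\|_1\le n^{c_0}$. The constant $c_0$ is large enough to cover the bound $\|\chi\|_1=O(kR^*)$ that will hold in every successful run.

Let $C$ be a large absolute constant. Let $B_0$ and $B^*$ be the least powers of two with $B_0\ge Ck$ and $B^*\ge Ck/\eps$, and put
\[
T=\lceil\log_2\log_2(4k)\rceil,\qquad B_t=B_0/2^t\quad(1\le t\le T).
\]
The constants hidden in our error estimates do not depend on $C$.

\subsection{Filters, hashing and measurements}

A \emph{hashing} $H=(\sigma,B)$ consists of an odd $\sigma\in[n]$ and a number of buckets $B\le n^{O(1)}$, a power of two. In a random hashing $\sigma$ is uniform. The bucket $h(i)\in\mathbb Z_B$ of $i$ is found by rounding, so that $|\sigma i/n-h(i)/B|_\circ\le1/(2B)$. Our filter is the Fej\'er kernel
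\[
G(\theta)=\Big(\frac{\sin\pi B\theta}{B\sin\pi\theta}\Big)^2=\sum_{|l|<B}g_l\,e(l\theta),\qquad g_l=\frac{B-|l|}{B^2}.
\]
Since $\sum_lg_l=1$ and $2|\theta|_\circ\le|\sin\pi\theta|\le\pi|\theta|_\circ$, we have
\begin{equation}\label{eq:filter}
0\le G(\theta)\le\min\{1,(2B|\theta|_\circ)^{-2}\},\qquad G(\theta)\ge4/\pi^2>1/3\ \text{ if }|\theta|_\circ\le1/(2B).
\end{equation}
The \emph{measurement} of $z$ with hashing $H$ and shift $a\in[n]$ consists of the numbers
\begin{equation}\label{eq:meas}
u_v(a)=\sum_{|l|<B}g_l\,e(-lv/B)\,P_z(a+\sigma l)=\sum_{j\in[n]}G(\sigma j/n-v/B)\,z_j\omega^{aj},\qquad v\in\mathbb Z_B.
\end{equation}
It involves fewer than $2B$ samples, the same ones for every $\chi$. Appendix~\ref{app:fft} proves the following.

\begin{lemma}\label{lm:fft}
If $\chi$ has at most $2k$ nonzeros, a measurement can be approximated in time $O(k\log n+B\log^2n)$. If $\chi$ is admissible, each entry has error at most $\frac13\sqrt{k/B}$.
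\end{lemma}

From now on $u_v(a)$ denotes the computed value.

\subsection{Estimation error and basic bounds}

A measurement gives an estimate of every coordinate, namely
\[
\tilde z_i(H,a)=\frac{\omega^{-ai}\,u_{h(i)}(a)}{G(\sigma i/n-h(i)/B)}.
\]
Define the symmetric \emph{leakage matrix} $A_H$ by $A_H(i,i)=0$ and, for $i\ne j$,
\[
A_H(i,j)=12\sum_{q=0}^{\log_2B}4^{-q}\,\mathbf 1\big[\,|\sigma(i-j)/n|_\circ\le2^q/B\,\big].
\]
Its $S\times S$ block can be applied to a vector in time $O(k\log n)$: sort the points $\sigma i/n$, $i\in S$, and slide a window around the circle once for each $q$.

\begin{lemma}\label{lm:hash}
There are numbers $\xi_i(H,a)\ge0$, not depending on $\chi$, such that for every admissible $\chi$ and every $i\in[n]$,
\begin{equation}\label{eq:basic}
|\tilde z_i(H,a)-z_i|\le(A_H|z_S|)_i+\xi_i(H,a).
\end{equation}
For a random hashing and an independent uniform shift, $\E A_H(i,j)\le96/B$ and $\E\,\xi_i(H,a)^2=O(k/B)$.
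\end{lemma}

\begin{proof}
For $j\ne i$ let $d=|\sigma(i-j)/n|_\circ$ and $\lambda_{ij}=G(\sigma j/n-h(i)/B)/G(\sigma i/n-h(i)/B)$. If $d\ge1/B$ then $|\sigma j/n-h(i)/B|_\circ\ge d/2$. So~\eqref{eq:filter} gives
\[
0\le\lambda_{ij}\le3\min\{1,(Bd)^{-2}\}\le A_H(i,j),
\]
where the last step uses the least $q\ge0$ with $d\le2^q/B$. By~\eqref{eq:meas} and Lemma~\ref{lm:fft}, inequality~\eqref{eq:basic} holds with
\[
\xi_i(H,a)=\Big|\sum_{j\notin S\cup\{i\}}\lambda_{ij}x_j\omega^{aj}\Big|+\sqrt{k/B}.
\]

Let $n'\ge2$ be the denominator of $(i-j)/n$ in lowest terms. Modulo $1$, the number $\sigma(i-j)/n$ is uniform on the $n'/2$ odd multiples of $1/n'$. At most $2\rho n'$ of these lie within distance $\rho$ of zero, so $\Pr[d\le\rho]\le4\rho$. Hence $\E A_H(i,j)\le12\sum_q4^{-q}\cdot4\cdot2^q/B\le96/B$. By orthogonality of characters, the sum in $\xi_i$ has mean square $\sum_{j\notin S\cup\{i\}}\E\lambda_{ij}^2\,|x_j|^2\le3\cdot96\,k/B$.
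\end{proof}

An \emph{estimator} of size $J$ with $B$ buckets consists of $J$ independent pairs $(H_s,a_s)$, each a random hashing with a uniform shift. Its estimate of $z_i$ is the median of the values $\tilde z_i(H_s,a_s)$, with real and imaginary parts treated separately. The next lemma is proved in Appendix~\ref{app:median}.

\begin{lemma}\label{lm:median}
Fix a nonempty $I\subseteq[n]$ and $w\in\R_+^S$ with $\|w\|_1=O(k)$. Draw an estimator of size $J\ge\max(18,\log_2|I|)$ with $B\ge k$ buckets. There is a random variable $Q$ with $\E Q^2=O(k/B)$ and the following property. For every $\nu\ge1$ and every admissible $\chi$ with $|z_S|\le\nu w$, all $z_i$ with $i\in I$ are estimated with error at most $\nu Q$.
\end{lemma}

\section{Assigning levels}\label{sec:levels}

The main lemma does not involve the Fourier transform. It allows arbitrary dependence among the entries of a single pair $(A_t,b_t)$.

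\begin{lemma}\label{lm:main}
Let $|S|\le2k$, $\gamma>0$ and $L\in\{1,2,\dots\}\cup\{\infty\}$. Let $(A_t,b_t)\in\R_+^{S\times S}\times\R_+^S$, $1\le t\le T$, be independent random pairs such that, for all $i,j\in S$,
\[
\E A_t(i,j)\le p_t:=2^{t-14}/k,\qquad\E\,b_t(i)\le2^t\gamma .
\]
With probability at least $31/32$, Algorithm~\ref{alg:levels} assigns a level $t(i)$ to every $i\in S$, and the matrix $M(i,j)=A_{t(i)}(i,j)$ and vector $b(i)=b_{t(i)}(i)$ satisfy
\[
\Big\|\sum_{0\le\ell<L}M^\ell b\Big\|_1\le2^{14}\gamma k .
\]
\end{lemma}

\begin{algorithm}[H]
\caption{\textsc{AssignLevels}$(A_1,\dots,A_T,L)$}\label{alg:levels}
\begin{algorithmic}[1]
\State $U\gets S$, $M\gets0$ \Comment{$U$ is the set of unassigned coordinates}
\For{$t=1$ to $T$}
\State $m\gets\mathbf 1^{\top}N$ and $c\gets m_UA_tN$, where $N=\sum_{\ell=0}^LM^\ell$ \Comment{$m$ and $c$ are row vectors}
\For{each $i\in U$ with $c_i\le m_i/2$}
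\State $t(i)\gets t$; copy row $i$ of $A_t$ into $M$; remove $i$ from $U$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}
We treat the noise as one more column. Add an index $*$ that never belongs to $U$. In each $A_t$ let row $*$ be zero, and put $A_t(i,*)=b_t(i)/(2^{14}\gamma k)$ for $i\in S$. All entries of $A_t$ still have expectation at most $p_t$. Because row $*$ is zero, the values $m_j,c_j$ for $j\in S$ do not change, and neither do the assigned levels. Once $U$ is empty, the vector $m=\mathbf 1^\top N$ has
\[
m_*=1+\frac1{2^{14}\gamma k}\Big\|\sum_{0\le\ell<L}M^\ell b\Big\|_1,
\]
with $M$ and $b$ as in the statement. So it suffices to show that $U=\emptyset$ and $m_*\le2$ at the end.

\paragraph{The effect of one step.} Consider step $t$, and mark the values after it by a prime. Then $M'=M+\Pi A_t$, where $\Pi$ is the diagonal $0/1$ matrix of the newly assigned coordinates. Expand each $(M')^\ell$, $\ell\le L$, into words in $M$ and $\Pi A_t$. Cutting a word at the occurrences of $\Pi A_t$ leaves powers of $M$ with exponents at most $L$. Therefore
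\[
N'\le N\sum_{r\ge0}X^r,\qquad X=\Pi A_tN .
\]
We have $m\Pi\le m_U$, and the assignment rule gives $c\,\Pi\le m_U/2$. Multiplying by $A_tN$ yields $mX\le c$ and $cX\le c/2$. Hence
\begin{equation}\label{eq:step}
m'\le m\sum_{r\ge0}X^r\le m+2c .
\end{equation}
In particular all sums remain finite when $L=\infty$.

\paragraph{Bounding $c$.} Let $\Phi_t=\sum_{j\in U}m_j$ before step $t$, and let $\phi_t=4^t\Phi_t/(16k)$. Condition on the first $t-1$ pairs, which determine $U$, $N$ and $m$. For every $j\in S\cup\{*\}$,
\[
\E\,c_j=\sum_{i\in U}\sum_lm_i\,\E A_t(i,l)\,N(l,j)\le p_t\Phi_t\sum_lN(l,j)=p_t\Phi_t\,m_j .
\]
Note that $2^{t+6}p_t\Phi_t=\phi_t/16$. By Markov's inequality, each of
\begin{equation}\label{eq:markov}
\sum_{j\in U}c_j\le\frac{\phi_t}{16}\,\Phi_t,\qquad c_*\le\frac{\phi_t}{16}\,m_*
\end{equation}
fails with probability at most $2^{-t-6}$. So with probability at least $31/32$ both hold at every step.

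\paragraph{Putting it together.} A coordinate $j$ that stays in $U$ has $m_j<2c_j$, so $m'_j\le4c_j$ by~\eqref{eq:step}. Now~\eqref{eq:markov} gives $\Phi_{t+1}\le\phi_t\Phi_t/4$, that is,
\[
\phi_{t+1}\le\phi_t^2 .
\]
Since $\phi_1=|S|/(4k)\le1/2$, we get $\phi_t\le2^{-2^{t-1}}$ and $\Phi_{T+1}\le k\phi_{T+1}\le k2^{-2^T}<1$. Every $m_j$ is at least $1$, so $U$ ends empty. Finally $m_*$ starts at $1$, and by~\eqref{eq:step} and~\eqref{eq:markov} it ends at most at $\prod_t(1+\phi_t/8)\le\exp(1/8)<2$.
\end{proof}

\section{Sample efficient estimation}\label{sec:est}

\subsection{The algorithm}

Algorithm~\ref{alg:est} corrects each coordinate repeatedly, always from the single measurement at its level. This brings the $\ell_1$ error down to $O(k)$. One fresh estimator then gives the $\ell_2$ guarantee.

\begin{algorithm}[H]
\caption{\textsc{Estimate}$(\hat x,S,k,\eps,R^*)$}\label{alg:est}
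\begin{algorithmic}[1]
\State For $t=1,\dots,T$ draw independently a hashing $H_t$ with $B_t$ buckets and a uniform shift $a_t$
\State Run \textsc{AssignLevels} on the $S\times S$ blocks of $2A_{H_1},\dots,2A_{H_T}$, with $L=1+\log_2R^*$
\State $\chi\gets0$; return $0$ if some coordinate has no level
\For{$r=1$ to $\log_2R^*$}
\State $\chi_i\gets\chi_i+\tilde z_i(H_{t(i)},a_{t(i)})$, simultaneously for all $i\in S$
\EndFor
\State Draw an estimator of size $18$ with $B^*$ buckets, and let $y$ be its estimate of $z_S$
\State \Return $\chi^*=\chi+y$
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:est}}

\paragraph{The loop.} Let $A_t$ be the $S\times S$ block of $2A_{H_t}$ and let $b_t(i)=1+\xi_i(H_t,a_t)$. By Lemma~\ref{lm:hash}, for large $C$ these satisfy the hypotheses of Lemma~\ref{lm:main} with $\gamma=O(1)$. So with probability at least $31/32$ all levels are assigned, and $w=\sum_{\ell<L}M^\ell b$ has $\|w\|_1=O(k)$. Fix such an outcome.

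Let $z^{(r)}$ be the residual after $r$ rounds. We claim that
\[
|z^{(r)}_S|\le2^{-r}R^*\sum_{\ell=0}^rM^\ell b\qquad(0\le r\le\log_2R^*).
\]
For $r=0$ this follows from $b\ge\mathbf 1$. If it holds for some $r<\log_2R^*$, then the current $\chi$ is admissible, and~\eqref{eq:basic} gives $|z^{(r+1)}_S|\le\frac12M|z^{(r)}_S|+b$. This implies the claim for $r+1$, because $2^{-r-1}R^*\ge1$. Thus the loop ends with $|z_S|\le w$.

\paragraph{Cleanup.} Apply Lemma~\ref{lm:median} with $\nu=1$ and $I=\{i\}$, and sum over $i\in S$. This gives
\[
\E\|(x-\chi^*)_S\|_2^2=O(k\cdot k/B^*)=O(\eps k/C).
\]
For large $C$ the squared error is at most $\eps k=\eps\|x_\tail\|_2^2$ with probability at least $99/100$. The total failure probability is below $1/10$.

\paragraph{Sample complexity and runtime.} The algorithm reads $O(\sum_tB_t+B^*)=O(k/\eps)$ samples. \textsc{AssignLevels} need not form $M$ or $N$. It multiplies a row vector by $M$ or by some $A_t$ a total of $O(TL)$ times, and each product takes at most $T$ applications of a leakage matrix. This costs $O(T^2Lk\log n)=O(k\log^3n)$. By Lemma~\ref{lm:fft}, each of the $O(\log n)$ rounds costs $O(k\log^2n)$, and the cleanup costs $O(\eps^{-1}k\log^2n)$. \qed

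\section{Sample efficient recovery}\label{sec:rec}

\subsection{The algorithm}

To find unknown positions we use a \emph{locator}: one random hashing, measured at $O(\log n)$ random shifts. Appendix~\ref{app:loc} describes it and proves the next lemma. All locators share a list of multipliers, which is drawn once and is \emph{balanced} with probability at least $99/100$. We fix a balanced list, after which different locators are independent.

\begin{lemma}\label{lm:loc}
For a random locator with hashing $H=(\sigma,B)$ there are random variables $\eta_i\ge0$, $i\in S$, with $\E\,\eta_i^2=O(k/B)$ and the following property. For every admissible $\chi$, the locator outputs a list of at most $B$ positions that contains every $i\in S$ with
\[
|z_i|>3\big((A_H|z_S|)_i+\eta_i\big).
\]
It uses $O(\log n)$ measurements and $O(B\log^2n)$ additional time.
\end{lemma}

Algorithm~\ref{alg:rec} runs the locators of all $T$ levels in every round. It does not need to know the level of a coordinate, so Lemma~\ref{lm:main} enters only in the analysis.

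\begin{algorithm}[H]
\caption{\textsc{SparseFFT}$(\hat x,k,\eps,R^*,\mu)$}\label{alg:rec}
\begin{algorithmic}[1]
\State Draw independent locators $\mathcal L_1,\dots,\mathcal L_T,\mathcal L^*$ with $B_1,\dots,B_T,B^*$ buckets
\State Draw independent estimators $\mathcal E,\mathcal E^*$ of size $\max(18,\log_2n)$ with $B_0,B^*$ buckets
\State $\chi\gets0$
\For{$\nu=R^*,R^*/2,\dots,8$}
\State $\chi\gets\textsc{Refine}(\chi,\{\mathcal L_1,\dots,\mathcal L_T\},\mathcal E,\nu\mu/8)$; return $0$ if $\chi$ has more than $2k$ nonzeros
\EndFor
\State \Return $\chi^*=\textsc{Refine}(\chi,\{\mathcal L^*\},\mathcal E^*,\sqrt\eps\,\mu)$
\Statex
\Procedure{Refine}{$\chi$, locators, estimator, $\tau$}
\State $\Lambda\gets$ the union of the lists that the locators output for $z=x-\chi$
\State Compute the estimate $y_i$ of $z_i$ for every $i\in\Lambda$
\State Add $y_i$ to $\chi_i$ for every $i\in\Lambda$ with $|y_i|>2\tau$, and \Return $\chi$
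\EndProcedure
\end{algorithmic}
\end{algorithm}

Suppose that all estimates in a call to \textsc{Refine} have error at most $\tau$, and let $z'$ be the new residual. The triangle inequality gives two facts.
\begin{description}
\item[(A)] If coordinate $i$ is changed, then $|z'_i|\le\tau<|z_i|$.
\item[(B)] If $i\in\Lambda$, then $|z'_i|\le3\tau$.
\end{description}

\subsection{Proof of Theorem~\ref{thm:rec}}

Recall that $\mu=1$. A coordinate $i\notin S$ is no larger than those of ranks $k+1,\dots,2k$, so $|x_i|^2\le\Err_k^2(x)/k\le1$.

\paragraph{The weights.} Let $H_t$ be the hashing of $\mathcal L_t$, and let $\eta_{t,i}$ be its variables from Lemma~\ref{lm:loc}. Let $A_t$ be the $S\times S$ block of $6A_{H_t}$ and let $b_t(i)=1+6\eta_{t,i}$. For large $C$, Lemma~\ref{lm:main} applies with $\gamma=O(1)$ and $L=\infty$. With probability at least $31/32$ it yields a vector $w=\sum_{\ell\ge0}M^\ell b$ with $\|w\|_1=O(k)$. The identity $w=Mw+b$ says that
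\begin{equation}\label{eq:weights}
w_i=1+6\big((A_{H_{t(i)}}w)_i+\eta_{t(i),i}\big)\qquad(i\in S).
\end{equation}
The vector $w$ is independent of $\mathcal E$. Apply Lemma~\ref{lm:median} to $\mathcal E$ with $I=[n]$. As $\E Q^2=O(1/C)$, we have $Q\le1/8$ with probability at least $99/100$. Fix $\mathcal L_1,\dots,\mathcal L_T$ and $\mathcal E$ for which both events hold.

\paragraph{The loop.} We show that round $\nu$ begins with
\begin{equation}\label{eq:inv}
\supp\chi\subseteq S\qquad\text{and}\qquad|z_S|\le\nu w .
\end{equation}
This holds for $\nu=R^*$, since $w\ge\mathbf 1$. Assume it for some $\nu\ge8$. Then $\chi$ is admissible, and all estimates have error at most $\tau=\nu/8$. Since $\tau\ge1$, by (A) no coordinate outside $S$ is changed. If $i\in S\cap\Lambda$, then $|z'_i|\le3\nu/8\le\nu w_i/2$ by (B). If $i\in S\setminus\Lambda$, then $\mathcal L_{t(i)}$ missed $i$, so Lemma~\ref{lm:loc} and~\eqref{eq:weights} give
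\[
|z'_i|=|z_i|\le3\big(\nu(A_{H_{t(i)}}w)_i+\eta_{t(i),i}\big)\le\nu w_i/2 .
\]
This proves~\eqref{eq:inv} for $\nu/2$. The loop therefore ends with $\supp\chi\subseteq S$ and $|z_S|\le4w$. In particular $\|z_S\|_1=O(k)$.

\paragraph{Cleanup.} This residual $z$ is independent of $\mathcal L^*$ and $\mathcal E^*$. Apply Lemma~\ref{lm:median} to $\mathcal E^*$ with $I=[n]$ and $\nu=4$. Now $\E Q^2=O(\eps/C)$, so with probability at least $99/100$ all estimates in the last call have error at most $\tau=\sqrt\eps$.

Let $H$ and $\eta_i$ belong to $\mathcal L^*$. By Lemma~\ref{lm:loc}, each $i\in S\setminus\Lambda$ has $|z_i|\le6(A_H|z_S|)_i$ or $|z_i|\le6\eta_i$. Hence
\[
\E\|z_{S\setminus\Lambda}\|_2^2\le\sum_{i\in S}\E\Big[6|z_i|\,(A_H|z_S|)_i+36\eta_i^2\Big]=O\Big(\frac{\|z_S\|_1^2+k^2}{B^*}\Big)=O(\eps k/C).
\]
So $\|z_{S\setminus\Lambda}\|_2^2\le\eps k$ with probability at least $99/100$. Using (A) outside $S$ and (B) on $S\cap\Lambda$, we conclude that
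\[
\|x-\chi^*\|_2^2\le\|x_\tail\|_2^2+9\eps|S|+\eps k\le\Err_k^2(x)+19\eps k .
\]
Since $k=k\mu^2=O(\Err_k^2(x))$, dividing $\eps$ by a constant gives the stated error bound. Including the choice of multipliers, the failure probability is at most $1/32+4/100<1/10$.

\paragraph{Sample complexity and runtime.} Each locator and each estimator consists of $O(\log n)$ measurements. Their numbers of buckets add up to $\sum_{t=0}^TB_t+2B^*=O(k/\eps)$, so the algorithm reads $O(\eps^{-1}k\log n)$ samples. By Lemmas~\ref{lm:fft} and~\ref{lm:loc}, a round costs
\[
O(\log n)\cdot\sum_{t=0}^TO(k\log n+B_t\log^2n)=O(k\log^3n).
\]
There are $O(\log n)$ rounds, and the last call costs $O(\eps^{-1}k\log^3n)$. \qed

\appendix

\section{Properties of medians}\label{app:median}

One bound on order statistics serves both estimation and location.

\begin{lemma}\label{lm:quant}
Let $X_{g,s}\ge0$, for $1\le g\le D$ and $1\le s\le J$, have expectations at most $\kappa$, where $J\ge\max(18,\log_2D)$. Suppose that $X_{g,1},\dots,X_{g,J}$ are independent for each $g$. Then there is a random variable $Y$ with $\E Y^2=O(\kappa^2)$ such that, for every $g$, fewer than $J/6$ of the $X_{g,s}$ exceed $Y$.
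\end{lemma}

\begin{proof}
Let $Y$ be the maximum over $g$ of the $\lceil J/6\rceil$-th largest of $X_{g,1},\dots,X_{g,J}$. Use Markov's inequality and a union bound over $g$ and over sets of $\lceil J/6\rceil$ indices. For $\lambda\ge2^{12}$ this gives
\[
\Pr[Y>\lambda\kappa]\le D\,2^J\lambda^{-J/6}\le(2^{12}/\lambda)^{J/6}\le(2^{12}/\lambda)^3 .
\]
Integrating against $2\lambda\,d\lambda$ bounds $\E Y^2/\kappa^2$ by a constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:median}]
For $i\in I$ let $X_{i,s}=(A_{H_s}w)_i+\xi_i(H_s,a_s)$. By Lemma~\ref{lm:hash},
\[
\E X_{i,s}\le96\|w\|_1/B+O(\sqrt{k/B})=O(\sqrt{k/B}).
\]
Take $Y$ from Lemma~\ref{lm:quant}. If $|z_S|\le\nu w$ and $\nu\ge1$, then by~\eqref{eq:basic} the $s$-th estimate of $z_i$ has error at most $\nu X_{i,s}$. So more than half of the estimates have error at most $\nu Y$. The medians of their real and imaginary parts then each have error at most $\nu Y$, and $Q=\sqrt2\,Y$ works.
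\end{proof}

\section{The location primitive}\label{app:loc}

The procedure is a version of the one in~\cite{Kap16}. It reads a position in blocks of about $\log\log n$ bits, starting from the least significant. Let $\Delta$ be the power of two with $\log_2n\le\Delta<2\log_2n$. Put
\[
D=\lceil\log_\Delta n\rceil,\qquad n_g=\min(\Delta^g,n)\quad(0\le g\le D),\qquad J=\lceil18\ln(100\Delta)\rceil .
\]

Call integers $\beta_1,\dots,\beta_J$ \emph{balanced} if, for every $r\not\equiv0\pmod\Delta$, at least $J/3$ of the numbers $e(\beta_sr/\Delta)$ have nonpositive real part. Draw the $\beta_s$ independently and uniformly from $\{0,\dots,\Delta-1\}$. As $\Delta$ is a power of two, the distribution of $e(\beta_sr/\Delta)$ is invariant under negation, so its real part is nonpositive with probability at least $1/2$. By Hoeffding's inequality the list is balanced except with probability $\Delta\exp(-J/18)\le1/100$.

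A locator consists of a random hashing $H$ and independent uniform $a_1,\dots,a_J\in[n]$. It measures at the shifts $a_s$ and $a_{g,s}=a_s+\beta_sn/n_g$ for $1\le g\le D$. These are $(D+1)J=O(\log n)$ shifts.

Each bucket $v$ is decoded in $D$ steps. Step $g$ has a residue modulo $n_{g-1}$ and considers its at most $\Delta$ extensions $f$ modulo $n_g$. Index $s$ \emph{votes} for $f$ if
\begin{equation}\label{eq:vote}
u_v(a_{g,s})\,\overline{u_v(a_s)}\,e(-\beta_sf/n_g)
\end{equation}
is nonzero and has argument in $(-\pi/4,\pi/4)$. An extension with the most votes is kept. The final residue modulo $n_D=n$ is put on the list. Decoding all buckets takes time $O(BD\Delta J)=O(B\log^2n)$.

\begin{proof}[Proof of Lemma~\ref{lm:loc}]
Fix $i\in S$ and condition on $H$. The variables $X_{g,s}=\xi_i(H,a_s)+\xi_i(H,a_{g,s})$ are independent across $s$ and have expectation $2\E_a\xi_i(H,a)$. Let $\eta_i$ be the variable $Y$ that Lemma~\ref{lm:quant} gives for them. Then $\E[\eta_i^2\mid H]=O(\E_a\xi_i(H,a)^2)$, so $\E\,\eta_i^2=O(k/B)$ by Lemma~\ref{lm:hash}.

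Suppose that $|z_i|>3((A_H|z_S|)_i+\eta_i)$, and that bucket $v=h(i)$ enters step $g$ with the residue $i\bmod n_{g-1}$, as it does for $g=1$. Call $s$ \emph{clean} if $X_{g,s}\le\eta_i$. More than $5J/6$ indices are clean. For a clean $s$, by~\eqref{eq:basic}, both $\tilde z_i(H,a_s)$ and $\tilde z_i(H,a_{g,s})$ lie within $|z_i|/3$ of $z_i$. Their arguments thus differ from that of $z_i$ by at most $\arcsin(1/3)<\pi/8$. Since $u_v(a)$ is a positive multiple of $\omega^{ai}\tilde z_i(H,a)$, the argument of~\eqref{eq:vote} differs by less than $\pi/4$ from that of $e(\beta_s(i-f)/n_g)$.

So every clean index votes for $f=i\bmod n_g$, which gets more than $5J/6$ votes. For any other extension, $(i-f)/n_g=r/\Delta$ with an integer $r\not\equiv0\pmod\Delta$. A clean index can vote for it only if $e(\beta_sr/\Delta)$ has positive real part. By balance it gets fewer than $2J/3+J/6=5J/6$ votes. Hence every step is correct, and $i$ is listed.
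\end{proof}

\section{Semi-equispaced Fourier transform}\label{app:fft}

Fast evaluation of such sums goes back to~\cite{DR93}. We use the Taylor expansion method of~\cite{AD96}.

\begin{proof}[Proof of Lemma~\ref{lm:fft}]
Write $\sigma j/n\equiv(h(j)+\rho_j)/B\pmod1$ with $|\rho_j|\le1/2$. For $|l|<B$,
\[
P_\chi(a+\sigma l)=\sum_{p\ge0}\frac{(2\pi\mathbf i\,l/B)^p}{p!}\sum_j\chi_j\omega^{aj}\rho_j^p\,e(l\,h(j)/B).
\]
Term $p$ has modulus at most $\|\chi\|_1\pi^p/p!$. So $O(\log n)$ terms give error at most $\|\chi\|_1n^{-c_1}$, for any desired constant $c_1$. For each $p$ the inner sums, for all $l$, form one DFT of length $B$ and cost $O(k+B\log B)$.

Subtract these values from the samples $P_x(a+\sigma l)$, multiply by $g_l$, fold $l$ modulo $B$ and apply one more FFT. This evaluates~\eqref{eq:meas}. As $g_l\ge0$ and $\sum_lg_l=1$, the error is still at most $\|\chi\|_1n^{-c_1}$. For admissible $\chi$ and large $c_1$ this is at most $\frac13\sqrt{k/B}$.
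\end{proof}

\begin{thebibliography}{GSSWZ22}

\bibitem[AD96]{AD96} C.~Anderson and M.~D. Dahleh. Rapid computation of the discrete Fourier transform. \emph{SIAM J. Sci. Comput.}, 17(4), 1996.

\bibitem[CL26]{CL26} M.~Cheraghchi and J.~Lyu. A nonadaptive sparse Fourier transform in every dimension. arXiv:2611.25334, 2026.

\bibitem[CP19]{CP19} A.~Cvetkovi\'c and V.~Yu. Protasov. Maximal acyclic subgraphs and closest stable matrices. arXiv:1912.03783, 2019.

\bibitem[DIPW10]{DIPW10} K.~Do Ba, P.~Indyk, E.~Price and D.~P. Woodruff. Lower bounds for sparse recovery. \emph{SODA}, 2010.

\bibitem[DR93]{DR93} A.~Dutt and V.~Rokhlin. Fast Fourier transforms for nonequispaced data. \emph{SIAM J. Sci. Comput.}, 14(6), 1993.

\bibitem[GLPS10]{GLPS10} A.~C. Gilbert, Y.~Li, E.~Porat and M.~J. Strauss. Approximate sparse recovery: optimizing time and measurements. \emph{STOC}, 2010.

\bibitem[GMS05]{GMS05} A.~C. Gilbert, S.~Muthukrishnan and M.~J. Strauss. Improved time bounds for near-optimal sparse Fourier representations. \emph{SPIE Wavelets XI}, 2005.

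\bibitem[GSSWZ22]{GSSWZ22} Y.~Gao, Z.~Song, B.~Sun, O.~Weinstein and R.~Zhang. Improved reconstruction for Fourier-sparse signals. arXiv:2205.00658, 2022.

\bibitem[HIKP12]{HIKP12} H.~Hassanieh, P.~Indyk, D.~Katabi and E.~Price. Nearly optimal sparse Fourier transform. \emph{STOC}, 2012.

\bibitem[IK14]{IK14} P.~Indyk and M.~Kapralov. Sample-optimal Fourier sampling in any constant dimension. \emph{FOCS}, 2014. arXiv:1403.5804.

\bibitem[IKP14]{IKP14} P.~Indyk, M.~Kapralov and E.~Price. (Nearly) sample-optimal sparse Fourier transform. \emph{SODA}, 2014.

\bibitem[Kap16]{Kap16} M.~Kapralov. Sparse Fourier transform in any constant dimension with nearly-optimal sample complexity in sublinear time. \emph{STOC}, 2016. arXiv:1604.00845.

\bibitem[Kap17]{Kap17} M.~Kapralov. Sample efficient estimation and recovery in sparse FFT via isolation on average. \emph{FOCS}, 2017. arXiv:1708.04544.

\bibitem[NSW19]{NSW19} V.~Nakos, Z.~Song and Z.~Wang. (Nearly) sample-optimal sparse Fourier transform in any dimension; RIPless and filterless. \emph{FOCS}, 2019.

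\end{thebibliography}
\end{document}
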